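\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{definition}
\newtheorem{conventions}[subsection]{Notations and Conventions}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{blank}[subsection]{}
\newtheorem{anitem}[subsubsection]{}
\numberwithin{equation}{subsection}

\newcommand{\s}{\mathscr}
\newcommand{\bb}{\mathbb}
\newcommand{\fk}{\mathfrak}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{POINCAR\'E SERIES OF ARTIN STACKS}
\author{Claude}
\date{Autonomous unpublished manuscript}
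\maketitle

\begin{abstract}
We prove that the intersection cohomology of an Artin stack of finite type with affine diagonal has a rational Poincar\'e series. For ordinary cohomology this is false: the series can have the unit circle as a natural boundary, and the same can happen for a smooth stack with non-affine stabilizers. We also show that the rational Chow ring of a smooth stack with affine stabilizers is generated in bounded degree, and we answer two questions of Bae and Schmitt on the Chow rings of stacks of prestable curves.
\end{abstract}

\section{Introduction}

When a compact Lie group acts smoothly on a compact manifold, the equivariant cohomology is a finitely generated algebra, by a theorem of Venkov and Quillen \cite{Qui}. Its Poincar\'e series is therefore a rational function.

In algebraic geometry the same holds for a quotient stack $[X/GL_n]$; see (\cite{IZ}, \S4) and (\ref{quot}). A general stack $\s X$ of finite type with affine stabilizers is stratified by quotient stacks. This is enough to control additive invariants, such as the number of points over a finite field. It is not enough to control the Poincar\'e series
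$$
P_{\s X}(t)=\sum_{n\ge0}\dim H^n(\s X,\overline{\bb Q}_\ell)\,t^n,
$$
which depends on the ranks of infinitely many connecting maps.

Hansen asked whether $H^*(\s X,\bb Q_\ell)$ is finitely generated when $\s X$ has affine diagonal (cf.\ \cite{Nat}, 1.1). Nath \cite{Nat} has recently shown that it is for smooth stacks with quasi-affine diagonal, and that it need not be for singular stacks, or for smooth stacks with non-affine stabilizers. The two counterexamples in (\cite{Nat}, 1.4) still have rational Poincar\'e series. For singular stacks with quasi-affine diagonal he proves that $\Ext^*(\IC_{\s X},\IC_{\s X})$ is noetherian, but this algebra is not commutative, so the theorem of Hilbert and Serre does not apply to it. The rationality problem was thus left open both for cohomology and for intersection cohomology. For Chow rings, the questions of finite generation and of rationality were posed by Bae and Schmitt \cite{BS2}, for open substacks of the stack $\fk M_{0,n}$ of prestable curves of genus zero.

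Two difficulties have to be overcome. The first is that a stack may have too few vector bundles for their Chern classes to control the cohomology. For instance, the locus of curves with at most two nodes in $\fk M_{0,0}$ is not a quotient stack \cite{Kre2}. On a smooth stack we use instead classes supported on the closures of the strata. They are sufficient because a torus in a stabilizer can be moved, without changing the values of any class on it, to a stratum on whose normal bundle it has no invariants (see (\ref{move})).

The second is that on a singular stack there may be too few cohomology classes of any kind. Following Nath, we write the intersection cohomology as the image of a projector on a finite module over a polynomial ring. The projector does not commute with the ring, so its image is not a module. We compute the dimension of the image as a trace, and prove a rationality theorem for the traces of such operators (see (\ref{trace})).

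Here are the main results. We work over an algebraically closed field $k$.

\begin{flushleft}
\textbf{Rationality.}
\end{flushleft}

\begin{theorem}\label{T1}
Let $\s X$ be an Artin stack of finite type with affine stabilizers. If $k$ has positive characteristic, assume that the diagonal of $\s X$ is quasi-affine. Let $K$ be the intersection complex of $\s X$ or, when $k=\overline{\bb F}_q$, the inverse image of any bounded pure complex on an $\bb F_q$-model of $\s X$. Then for every $L\in D^b_c(\s X,\overline{\bb Q}_\ell)$ the series
$$
\sum_n\dim\Ext^n(L,K)\,t^n\qquad\text{and}\qquad\sum_n\dim\Ext^n(K,L)\,t^n
$$
are rational functions whose non-zero poles are roots of unity.
\end{theorem}

Taking $L=\overline{\bb Q}_\ell$, we see that $\dim IH^n(\s X)$ is a quasi-polynomial in $n$ for large $n$. For smooth stacks more is true, in every characteristic.

\begin{theorem}\label{T2}
Let $\s X$ be a smooth Artin stack of finite type with affine stabilizers.

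(i) The algebra $H^*(\s X,\overline{\bb Q}_\ell)$ is finitely generated, and $H^*(\s X,L)$ is a finite module over it for every $L\in D^b_c(\s X,\overline{\bb Q}_\ell)$.

(ii) The rational Chow ring $\CH^*(\s X)$ is generated by its elements of degree at most $N$, for some $N$.
\end{theorem}

When the diagonal is quasi-affine, (i) is due to Nath (\cite{Nat}, 1.3), with a different proof.

\begin{flushleft}
\textbf{Natural boundaries.}
\end{flushleft}

In (\ref{T1}) one can neither take $K$ to be the constant sheaf nor allow arbitrary stabilizers.

\begin{theorem}\label{T3}
Over every algebraically closed field there exist

(i) an Artin stack of finite type with affine diagonal, and

(ii) a smooth Artin stack of finite type with separated diagonal,

\noindent whose Poincar\'e series have the unit circle as a natural boundary. In particular these series are not rational, or even algebraic.
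\end{theorem}

The first is the classifying stack of a torus over a product of four nodal curves, and the second is that of a semi-abelian scheme over a product of four elliptic curves. The use of such classifying stacks comes from \cite{Nat}, where the base is a curve. We choose the monodromy so that the Betti numbers are given by the cohomology of line bundles on Cayley's determinantal quartic surface, whose ample cone is irrational. That an irrational cone makes the Riemann--Roch problem irrational is an idea of Cutkosky and Srinivas \cite{CS}.

\begin{flushleft}
\textbf{Prestable curves.}
\end{flushleft}

For an open substack $U\subset\fk M_{0,n}$ let $H_U(t)=\sum_d\dim\CH^d(U)\,t^d$. Bae and Schmitt (\cite{BS2}, Questions 1 and 2) asked whether $\CH^*(U)$ is finitely generated when $U$ is of finite type, and whether $H_U$ is rational whenever $U$ is a union of strata, of finite type or not. The evidence came from the curves with at most three nodes in $\fk M_{0,0}$ \cite{Ful}, and from the semistable loci in $\fk M_{0,2}$ and $\fk M_{0,3}$ \cite{Oes}. The answers are yes and no respectively.

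\begin{theorem}\label{T4}
Let $n\ge0$.

(i) For every open substack $U\subset\fk M_{0,n}$ of finite type, the $\bb Q$-algebra $\CH^*(U)$ is finitely generated.

(ii) The Hilbert series of $\CH^*(\fk M_{0,n})$ is not rational.
\end{theorem}

The series in (ii) are computed in (\ref{formulas}), by means of the Lefschetz trace formula for stacks \cite{Beh, Sun1}.

\medskip

\textbf{Organization.} Smooth stacks are treated in \S2. In \S3 we study traces on graded modules, and in \S4 we deduce (\ref{T1}). In \S5 we compute the cohomology of a Koszul complex on a quartic surface, and in \S6 we realize it as the cohomology of a stack. The last section, \S7, is about prestable curves.

\begin{conventions}

\begin{anitem}
A \textit{stack} is an algebraic stack over $k$ in the sense of (\cite{LMB}, 4.1), so its diagonal is separated. With the exception of $\fk M_{0,n}$ and the mapping stack in (\ref{move}), stacks are of finite type.
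\end{anitem}

\begin{anitem}
We fix a prime $\ell$ invertible in $k$ and put $\Lambda=\overline{\bb Q}_\ell$. Cohomology and derived categories \cite{LO} have coefficients in $\Lambda$, and Tate twists are omitted. The intersection complex $\IC_{\s X}$ is that of $\s X_{\rm red}$.
\end{anitem}

\begin{anitem}
Chow groups are those of Kresch \cite{Kre1}, tensored with $\bb Q$ and graded by codimension. As in \cite{BS1}, $\CH^d(\fk M_{0,n})$ means $\CH^d(U)$ for any open substack $U$ of finite type whose complement has codimension greater than $d$.
\end{anitem}
\end{conventions}

\section{Finite generation on smooth stacks}

\begin{blank}\label{quot}
Let $G$ be $GL_n$ or a torus, let $g:\s Y\to BG$ be representable, and let $L\in D^b_c(\s Y)$. Then $g_*L$ is bounded, and its cohomology sheaves are constant of finite rank because $G$ is connected. By the Leray spectral sequence, $H^*(\s Y,L)$ is a finite module over the polynomial ring $H^*(BG)$. See also (\cite{Nat}, 2.1).
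\end{blank}

\begin{blank}
We treat the two parts of (\ref{T2}) together. Let $h^*$ denote either $H^{2*}$, with coefficient field $\kappa=\Lambda$, or $\CH^*$, with $\kappa=\bb Q$. On smooth stacks with affine stabilizers, $h^*$ takes values in graded rings and is contravariant for representable morphisms. A closed immersion $i$ of such stacks has a Gysin map, which satisfies the projection formula and $i^*i_*(c)=c_{\rm top}(N)\,c$, where $N$ is the normal bundle. For Chow groups see (\cite{Kre1}, 2.1.12, 3.5.9).

For a torus $T$ we regard $h^*(BT)=\Sym(X^*(T)\otimes\kappa)$ as a ring of polynomial functions on $\fk t=\Hom(X^*(T),\overline\kappa)$. A \textit{torus of} $\s X$ is a representable morphism $BT\to\s X$, that is, a $k$-point together with an embedding of $T$ in its stabilizer.
\end{blank}

\begin{blank}\label{classes}
Let $\s X$ be as in (\ref{T2}). By (\cite{Kre1}, 3.5.9) and noetherian induction, $\s X$ is a disjoint union of smooth connected locally closed substacks
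$$
\s Z_\alpha=[W_\alpha/GL_{n_\alpha}],\qquad 1\le\alpha\le s,
$$
where the $W_\alpha$ are algebraic spaces and each $\s U_\alpha=\s Z_1\cup\dots\cup\s Z_\alpha$ is open. Let $N_\alpha$ be the normal bundle of $\s Z_\alpha$, and let $V_\alpha$ be the tautological bundle of rank $n_\alpha$ on it. Stabilizers act faithfully on the fibers of $V_\alpha$.

For $1\le j\le n_\alpha$ there is a homogeneous class $a_{\alpha j}\in h^*(\s X)$ of positive degree such that
\begin{equation}\label{restr}
a_{\alpha j}|_{\s Z_\alpha}=c_{\rm top}(N_\alpha)\,c_j(V_\alpha).
\end{equation}
Indeed, extend $V_\alpha$ to a coherent sheaf on the closure of $\s Z_\alpha$ (\cite{LMB}, 15.5), and let $\s Y$ be the closure of $\s Z_\alpha$ in the Grassmannian of rank $n_\alpha$ quotients of this sheaf. Then $g:\s Y\to\s X$ is projective, $g^{-1}(\s U_\alpha)=\s Z_\alpha$, and $V_\alpha$ extends to a bundle $V$ on $\s Y$. Take $a_{\alpha j}=g_*(c_j(V)\cap[\s Y])$. In cohomology, $[\s Y]$ is the trace map on $H_c^{2\dim\s Y}(\s Y)=H_c^{2\dim\s Y}(\s Z_\alpha)$; these groups agree by the vanishing in (\cite{Sun1}, 1.4). On $\s U_\alpha$ the class $a_{\alpha j}$ is the Gysin image of $c_j(V_\alpha)$, which gives (\ref{restr}).

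Let $A$ be the graded polynomial ring over $\kappa$ on symbols $a_{\alpha j}$, with its map to $h^*(\s X)$, and let $A_+$ be its irrelevant ideal.
\end{blank}

\begin{lemma}\label{move}
For every torus $x:BT\to\s X$ there exist an index $\alpha$ and a torus $y:BT\to\s Z_\alpha$ such that $(y^*N_\alpha)^T=0$ and $x^*=y^*$ on $h^*(\s X)$.
\end{lemma}

\begin{proof}
The stack of morphisms from $BT$ to $\s X$ is algebraic and locally of finite type (\cite{HL}, 1.1.2). Let $\s C$ be its connected component containing $x$.

First, all points of $\s C$ are representable morphisms. A chart $Q\to\s C$ gives an object $\xi$ of $\s X(Q)$ and a homomorphism $T_Q\to\Aut_\xi$. Let $\mu\subset T$ be a subgroup scheme of prime order. The locus where the homomorphism kills $\mu$ is a closed subscheme of $Q$, since $\Aut_\xi$ is separated. If it contains a closed point, then it contains all its infinitesimal neighborhoods, by induction, because a homomorphism from $\mu$ to a vector group is trivial. So the locus is also open. As $\s C$ is connected and contains $x$, the locus is empty. Every non-trivial subgroup scheme of $T$ contains some $\mu$, so the claim follows.

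Next, $\s C$ is smooth. The tangent complex of $\s X$ lies in degrees $-1$ and $0$, and $T$ is linearly reductive. Hence by (\cite{Ols}, 1.1) the deformations of a point $y$ of $\s C$ are unobstructed, and the first order deformations are classified by $(T_y\s X)^T$. Here $T_y\s X$ is the degree $0$ cohomology of the fiber of the tangent complex.

Let $\alpha$ be the least index for which some $y\in\s C(k)$ lies over $\s Z_\alpha$, and let $\s C'\subset\s C$ be the open substack lying over $\s U_\alpha$. The evaluation map $\s C'\times BT\to\s U_\alpha$ has reduced source and, by the choice of $\alpha$, has image in $\s Z_\alpha$. So it factors through $\s Z_\alpha$. Thus every first order deformation of $y$ stays in $\s Z_\alpha$, and the map $(T_y\s X)^T\to(y^*N_\alpha)^T$ is zero. This map is also surjective, so $(y^*N_\alpha)^T=0$.

Finally, for a connected smooth chart $Q\to\s C$ we have $h^*(Q\times BT)=h^*(Q)\otimes h^*(BT)$. The restriction of a class to $\{z\}\times BT$ is its component in $h^0(Q)\otimes h^*(BT)$, which does not depend on $z\in Q(k)$. Since $\s C$ is connected, $x^*=y^*$.
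\end{proof}

\begin{proposition}\label{nullcone}
For every torus $x:BT\to\s X$, the polynomials $x^*a_{\alpha j}$ have no common zero in $\fk t-\{0\}$.
\end{proposition}

\begin{proof}
Let $0\ne v\in\fk t$. Replacing $T$ by the subtorus with character group $X^*(T)/\ker v$, we may assume that no non-trivial character vanishes at $v$. Take $y$ and $\alpha$ as in (\ref{move}). All weights of $y^*N_\alpha$ are non-trivial, so $c_{\rm top}(y^*N_\alpha)(v)\ne0$. Some weight of $y^*V_\alpha$ is non-trivial, so $c_j(y^*V_\alpha)(v)\ne0$ for some $j\ge1$. By (\ref{restr}), $x^*a_{\alpha j}=y^*a_{\alpha j}$ does not vanish at $v$.
\end{proof}

We are ready to prove (\ref{T2}).

\begin{proof}
Call a smooth stack $\s Y$, representable over $\s X$, \textit{good} in the following cases: for cohomology, if $H^*(\s Y,L)$ is a finite $A$-module for all $L\in D^b_c(\s Y)$; for Chow groups, if $\CH^*(\s Y)/A_+\CH^*(\s Y)$ vanishes in large degrees. It suffices to show that $\s X$ is good.

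If $i:\s Z\to\s Y$ is a smooth closed substack and both $\s Z$ and $\s Y-\s Z$ are good, then so is $\s Y$. This follows from the $A$-linear exact sequences
\begin{gather*}
H^*(\s Z,i^!L)\longrightarrow H^*(\s Y,L)\longrightarrow H^*(\s Y-\s Z,L),\\
\CH^*(\s Z)\longrightarrow\CH^*(\s Y)\longrightarrow\CH^*(\s Y-\s Z)\longrightarrow0.
\end{gather*}
So we need only treat a stratum $[W/GL_n]$. Let $T_n\subset GL_n$ be the diagonal torus. By the splitting principle, the Chow ring of $[W/GL_n]$ and its cohomology with coefficients in $L$ are $A$-linear direct summands of those of $[W/T_n]$. So we need only treat $[W/T_n]$.

On a non-empty $T_n$-stable open subspace of $W$, the stabilizer is a constant subgroup scheme $D\subset T_n$ (cf.\ \cite{Tho}, 4.10). There the torus $T_n/D$ acts freely, and the resulting torsor is generically trivial. By noetherian induction, $[W/T_n]$ is stratified by stacks $\s Y=Y\times BD$, with $Y$ a smooth connected affine variety and $D\subset T_n$. It remains to treat such a $\s Y$.

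Let $T=D^0_{\rm red}$. Then $h^*(\s Y)=h^*(Y)\otimes h^*(BT)$. A point of $Y$ defines a torus $BT\to\s Y\to\s X$, and the kernel of the restriction $h^*(\s Y)\to h^*(BT)$ is nilpotent, because $h^*(Y)$ vanishes in large degrees. By (\ref{nullcone}) and the Nullstellensatz, every character of $T$ is therefore nilpotent in $h^*(\s Y)/A_+h^*(\s Y)$. So this ring vanishes in large degrees, which settles the case of Chow groups. For cohomology it shows that $H^{2*}(\s Y)$ is finite over $A$, and $H^*(\s Y,L)$ is finite over $H^{2*}(\s Y)$ by (\ref{quot}).
\end{proof}

\section{Traces on graded modules}

In this section $\kappa$ is any field and $A=\kappa[x_1,\dots,x_m]$, with $\deg x_i=d_i>0$. For $A$-modules $M$ and $N$, we let the ring $\kappa[x,y]=A\otimes A$ act on $\kappa$-linear maps $\varphi:M\to N$ by
$$
(x_i\varphi)(v)=x_i\varphi(v),\qquad(y_i\varphi)(v)=\varphi(x_iv).
$$

\begin{definition}
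Let $M$ be a finite graded $A$-module and $\varphi:M\to M$ a $\kappa$-linear map of degree $0$. Put
$$
\tau(\varphi)=\sum_n\Tr(\varphi,M_n)\,t^n\in\kappa((t)).
$$
We say that $\varphi$ is \emph{finite} if $\kappa[x,y]\varphi$ is a finite $\kappa[x]$-module.
\end{definition}

\begin{theorem}\label{trace}
If $\varphi$ is finite, then $\tau(\varphi)\in\kappa(t)$.
\end{theorem}

\begin{proof}
For each $i$ there is a homogeneous polynomial $p_i(x,y_i)$, monic in $y_i$, that kills $\varphi$. After multiplying it by $y_i-x_i$ we may assume that it also kills every $A$-linear map. Let $e_i$ be its degree in $y_i$; by homogeneity, $p_i(0,y_i)=y_i^{e_i}$. Put
$$
R=\kappa[x,y]/(p_1,\dots,p_m).
$$
This ring is free over $\kappa[x]$ on the monomials $\prod y_i^{b_i}$ with $b_i<e_i$. We show that $\tau(\varphi)$ is rational for all $M$ and all $\varphi$ of degree $0$ killed by the $p_i$.

\textbf{Reduction to $M=A$.} Let $\epsilon:F\to M$ be a surjection from a finite free graded module, with kernel $M'$. The maps $F\to N$ killed by the $p_i$ are the same as the $\kappa[x]$-linear maps $R\otimes_{\kappa[y]}F\to N$. The source here is free over $\kappa[x]$. So $\varphi\epsilon$ lifts to a map $\varphi_F:F\to F$ of degree $0$ killed by the $p_i$. It preserves $M'$, and
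$$
\tau(\varphi)=\tau(\varphi_F)-\tau(\varphi_F|_{M'}).
$$
By induction on the projective dimension we may assume that $M$ is free. Passing to the diagonal blocks of $\varphi$, we may assume $M=A$.

\textbf{Case $M=A$.} The maps $A\to A$ killed by the $p_i$ form the graded $R$-module $\Hom_{\kappa[x]}(R,\kappa[x])$. Since the $p_i$ are monic, this module is free of rank one, generated by the functional $\lambda$ that extracts the coefficient of $\prod y_i^{e_i-1}$. The degree of $\lambda$ is $-\sigma$, where $\sigma=\sum(e_i-1)d_i$. So the maps of degree $0$ are the $c\lambda$ with $c\in R_\sigma$. Extend $c\mapsto\tau(c\lambda)$ to a $\kappa[t]$-linear map
$$
\widetilde\tau:R_\sigma\otimes\kappa[t]\longrightarrow\kappa((t)).
$$
If $\psi:A\to A$ has degree $-d_i$, then $\Tr(x_i\circ\psi,A_n)=\Tr(\psi\circ x_i,A_{n-d_i})$, that is,
$$
\tau(x_i\psi)=t^{d_i}\tau(y_i\psi).
$$
Hence $\widetilde\tau$ factors through the part $Q$ of degree $\sigma$ of
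$$
R[t]/(x_1-t^{d_1}y_1,\dots,x_m-t^{d_m}y_m),
$$
where $t$ has degree $0$. Now $Q$ is a finite $\kappa[t]$-module, and $Q/tQ$ is the part of degree $\sigma$ of $\kappa[y]/(y_1^{e_1},\dots,y_m^{e_m})$, which has dimension one. So $Q\otimes\kappa(t)$ has dimension at most one, and the values of $\widetilde\tau$ lie on a single $\kappa(t)$-line in $\kappa((t))$. One of these values is $\tau({\rm id})=\prod(1-t^{d_i})^{-1}$. The line is therefore $\kappa(t)$.
\end{proof}

\section{Rationality for pure complexes}

\begin{blank}
We say that a stack $\s Y$ has \textit{property} (F) if there is a graded homomorphism $A\to H^*(\s Y)$, from a polynomial ring on finitely many generators of positive even degree, such that $H^*(\s Y,L)$ is finite over $A$ for every $L\in D^b_c(\s Y)$. A quotient of an algebraic space by $GL_n$ has (F) by (\ref{quot}). A smooth stack with affine stabilizers has (F) by the proof of (\ref{T2}).
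\end{blank}

\begin{proposition}\label{summand}
Let $f:\s Y\to\s X$ be a representable proper morphism, where $\s Y$ has property \emph{(F)}. Let $K'\in D^b_c(\s Y)$ and let $K$ be a direct summand of $f_*K'$. Then for every $L\in D^b_c(\s X)$ the series $\sum_n\dim\Ext^n(L,K)\,t^n$ is rational, and its non-zero poles are roots of unity.
\end{proposition}

\begin{proof}
Let $E=\Ext^*(f_*K',f_*K')$. The action of $A$ on $K'$ gives a ring homomorphism $A\to E$. The left $E$-module
$$
M=\Ext^*(L,f_*K')=H^*(\s Y,R\s Hom(f^*L,K'))
$$
is finite over $A$, by (F). For $L=f_*K'$ this says that $E$ is a finite left $A$-module.

Let $e\in E^0$ be a projector onto $K$. The left $A$-submodule $AeA$ of $E$ is finite, so $e$ is a finite operator on $M$. By (\ref{trace}) the series
$$
\tau(e)=\sum_n\dim\Ext^n(L,K)\,t^n
$$
is rational over $\Lambda$. Its coefficients are integers, so it is rational over $\bb Q$, and by Fatou's lemma the reciprocals of its non-zero poles form a Galois-stable set of algebraic integers. These have absolute value at most $1$, since $\dim M_n$ grows polynomially. By Kronecker's theorem they are roots of unity.
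\end{proof}

\begin{blank}\label{inputs}
We use the following known results.

(a) A reduced stack with quasi-affine diagonal receives a projective morphism, which is an isomorphism over a dense open substack, from a reduced quotient of an algebraic space by $GL_n$ (\cite{Nat}, 3.1).

(b) In characteristic zero, a reduced stack can be made smooth by a sequence of blow-ups in nowhere dense centers (\cite{Tem}, 5.1.1).

(c) If $f:\s Y\to\s X$ is a projective morphism of reduced stacks and an isomorphism over a dense open substack, then $\IC_{\s X}$ is a direct summand of $f_*\IC_{\s Y}$ (\cite{Nat}, 4.1).

(d) On $\bb F_q$-stacks with affine stabilizers, purity is preserved by taking perverse cohomology, perverse subquotients, intermediate extensions and projective direct images. Over $\overline{\bb F}_q$, a bounded pure complex is the direct sum of its shifted perverse cohomology sheaves, and these are semisimple \cite{Sun2}.
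\end{blank}

We can now prove (\ref{T1}).

\begin{proof}
We may assume $\s X$ is reduced. The Verdier dual of $K$ satisfies the same hypothesis as $K$, so it is enough to treat $\Ext^*(L,K)$.

By (\ref{inputs}a) or (\ref{inputs}b) there is a projective morphism $f:\s Y\to\s X$, an isomorphism over a dense open substack, with $\s Y$ reduced and having (F). For $K=\IC_{\s X}$ we conclude by (\ref{inputs}c) and (\ref{summand}).

Suppose $K$ comes from a pure complex. By (\ref{inputs}d) it is a direct sum of shifts of intermediate extensions of pure lisse sheaves on smooth locally closed substacks. We treat each summand separately and replace $\s X$ by its support. Then $K$ is the intermediate extension of a shifted pure lisse sheaf on a dense open substack, over which we may assume that $f$ is an isomorphism. Let $K'$ be the intermediate extension of the same sheaf to $\s Y$. Everything is defined over a finite field. So $f_*K'$ is a sum of shifts of simple perverse sheaves by (\ref{inputs}d), and $K$ is a summand of it. We conclude again by (\ref{summand}).
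\end{proof}

\section{A determinantal quartic}

This section is independent of the previous ones. Vector spaces and varieties are over the field $\Lambda$, of characteristic zero.

\begin{blank}\label{tensor}
Let $\beta_{abc}$, for $1\le a,b,c\le4$, be integers, and let $\beta$ be the corresponding trilinear form. The equations
$$
\det\beta(\xi,\cdot,\cdot)=0,\qquad\det\beta(\cdot,\omega,\cdot)=0,\qquad\det\beta(\cdot,\cdot,\nu)=0
$$
define quartics $S_1,S_2,S_3$ in three copies of $\bb P^3$. The singular locus of the determinantal hypersurface in $\bb P^{15}$ has codimension $4$ in $\bb P^{15}$, so by Bertini's theorem all three quartics are smooth for general $\beta$. Integer points are Zariski dense, and we fix an integral $\beta$ with this property.

By smoothness, $\beta(\xi,\cdot,\cdot)$ has rank exactly $3$ for $\xi\in S_1$, and likewise on $S_2$ and $S_3$. So the relation $\beta(\xi,\omega,\cdot)=0$ defines an isomorphism $S_1\simeq S_2$, and in the same way $S_2\simeq S_3$ and $S_3\simeq S_1$. This construction is Cayley's \cite{Cay}; it is studied in \cite{FGGL}, and we recall the little that we need.

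Let $U,W,N$ be vector spaces with bases $(x_a),(w_b),(n_c)$. On the first $\bb P^3$, with coordinates $\xi_a$, consider the complex in degrees $-1$ and $0$
$$
F=\big[N\otimes\s O(-1)\longrightarrow W\otimes\s O\big],\qquad n_c\longmapsto\sum_{a,b}\beta_{abc}\,\xi_a\,w_b.
$$
It resolves a line bundle $\s L$ on the K3 surface $S=S_1$, namely the inverse image of $\s O(1)$ under $S_1\simeq S_2$. Put
$$
\gamma=\frac{3+\sqrt5}2,\qquad\chi(i,j)=2+2(i^2-3ij+j^2).
$$
\end{blank}

\begin{lemma}\label{K3}
For integers $i,j\ge1$ we have
$$
\sum_p\dim H^p(S,\s L^j(-i))\,t^p=\chi(i,j)\cdot
\begin{cases}1&\text{if }j>\gamma i,\\ t^2&\text{if }i>\gamma j,\\ -t&\text{otherwise.}\end{cases}
$$
\end{lemma}

\begin{proof}
Let $\s L'$ be the inverse image of $\s O(1)$ under $S_1\simeq S_3$. Restricting $F$ to $S$ gives an exact sequence
$$
0\to\s L'^{-1}(-1)\to N\otimes\s O_S(-1)\to W\otimes\s O_S\to\s L\to0,
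$$
so $\s L\otimes\s L'\simeq\s O_S(3)$. The analogous relation holds on $S_2$ and $S_3$. Following the isomorphisms $\cdots\simeq S_1\simeq S_2\simeq S_3\simeq S_1\simeq\cdots$ in both directions and pulling back the hyperplane classes, we get ample classes $(e_n)_{n\in\bb Z}$ on $S$ with
$$
e_0=c_1(\s O(1)),\qquad e_1=c_1(\s L),\qquad e_n^2=4,\qquad e_{n-1}+e_{n+1}=3e_n.
$$
Hence $e_n=\gamma^n\varepsilon_++\gamma^{-n}\varepsilon_-$ for real classes $\varepsilon_\pm$, which must satisfy $\varepsilon_\pm^2=0$ and $\varepsilon_+\varepsilon_-=2$. The class of $\s L^j(-i)$ is
$$
D=(j\gamma-i)\varepsilon_++(j\gamma^{-1}-i)\varepsilon_-,
$$
and its Euler characteristic is $2+D^2/2=\chi(i,j)$.

If $j>\gamma i$, both coefficients are positive. Then $D$ is a positive combination of $e_n$ and $e_{-n}$ for large $n$, so it is ample. If $i>\gamma j$, then $-D$ is ample in the same way. In these two cases Kodaira vanishing applies. In the remaining case the coefficients have opposite signs, so $D\cdot e_n$ takes both signs. Then neither $D$ nor $-D$ is effective, and only $H^1$ survives.
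\end{proof}

\begin{blank}\label{Lie}
Let $J$ be a vector space of dimension $d\in\{1,2\}$. The abelian Lie algebra $\fk n=N\otimes J$ acts on $V=U\oplus(W\otimes J)$ by
\begin{equation}\label{action}
(n_c\otimes\eta)\,x_a=\sum_b\beta_{abc}\,w_b\otimes\eta,\qquad\fk n\cdot(W\otimes J)=0.
\end{equation}
Define
$$
Q_d(t)=\sum_{r,m\ge0}\dim H^r(\fk n,\Sym^mV)\,t^{r+2m}.
$$
We write $f\equiv g$ if the series $f-g$ is a rational function.
\end{blank}

\begin{lemma}\label{Koszul}
Put $\mu(j)=1$ if $d=1$, and $\mu(j)=(j+1)+(j-1)t^{-9}$ if $d=2$. Then
$$
Q_d(t)\equiv t^{4d-11}\sum_{i,j\ge1}\mu(j)\,t^{2(i+j)}\sum_p\dim H^p(S,\s L^j(-i))\,t^p.
$$
\end{lemma}

\begin{proof}
The group $H^r(\fk n,\Sym V)$ is the homology in degree $s=4d-r$ of the Koszul complex $\bigwedge^\bullet\fk n\otimes\Sym V$. This complex is the direct sum, over $j\ge0$ and $i\ge4-4d$, of subcomplexes $C(i,j)$ with terms
$$
C(i,j)_s={\textstyle\bigwedge^s}(N\otimes J)\otimes\Sym^{j-s}(W\otimes J)\otimes\Sym^{i+s-4}U.
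$$
Here $m=i+j-4$, so $H_s(C(i,j))$ contributes to $Q_d$ in degree
\begin{equation}\label{degree}
2(i+j)+4d-8-s.
\end{equation}
For fixed $i$, the sum $\bigoplus_jC(i,j)$ is a bounded complex of finite graded $\Sym(W\otimes J)$-modules, so its contribution is rational. The contribution of $j=0$ is a shift of the Hilbert series of $\Sym U$. We may thus restrict to $i,j\ge1$.

Let $\xi_a$ act on $\Sym U$ as $\partial/\partial x_a$. The map $\prod x_a^{m_a}/m_a!\mapsto\prod\xi_a^{-m_a-1}$ identifies $\Sym^nU$ with $H^3(\bb P^3,\s O(-n-4))$ for all $n\in\bb Z$, compatibly with the $\xi_a$. Since $n_c\otimes\eta$ acts as $\sum\beta_{abc}(w_b\otimes\eta)\,\partial/\partial x_a$, the complex $C(i,j)$ is obtained by applying $H^3(\bb P^3,-)$ term by term to $\Sym^j(F\otimes J)(-i)$. For $i\ge1$ these terms have no other cohomology. Therefore
\begin{equation}\label{hyper}
H_s(C(i,j))=\bb H^{3-s}\big(\bb P^3,\Sym^j(F\otimes J)(-i)\big).
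\end{equation}

Locally, $F$ is the sum of a contractible complex and of $[\s O\xrightarrow{f}\s O]$, where $f$ is an equation of $S$. So for $j\ge1$ the complex $\Sym^jF$ resolves $\s L^j$. For $d=1$ the lemma now follows from (\ref{degree}) and (\ref{hyper}), with $s=3-p$.

For $d=2$ we have $\Sym^j(F\otimes J)=\bigoplus_{a+b=j}\Sym^aF\otimes\Sym^bF$. When $a,b\ge1$, the summand computes the groups ${\rm Tor}^{\s O_{\bb P^3}}(\s L^a,\s L^b)$, which are $\s L^j$ in degree $0$ and $\s L^j(-4)$ in degree $1$. The multiplication map from this summand to $\Sym^jF$ is split surjective, and it is an isomorphism on ${\rm Tor}_0$. So in the derived category
$$
\Sym^j(F\otimes J)\simeq(\s L^j)^{\oplus(j+1)}\oplus\big(\s L^j(-4)[1]\big)^{\oplus(j-1)}.
$$
The first part is treated as before. In the second, put $i'=i+4$. Then $H^p(S,\s L^j(-i'))$ occurs with $s=4-p$, that is, in degree $2(i'+j)+4d-20+p$. Adding the missing terms $1\le i'\le4$ changes the sum by a rational function, by (\ref{K3}).
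\end{proof}

The next argument goes back to Hecke \cite{Hec}.

\begin{proposition}\label{boundary}
For $d=1,2$, the unit circle is a natural boundary of $Q_d(t)$.
\end{proposition}

\begin{proof}
The coefficients grow polynomially, so $Q_d$ converges for $|t|<1$. Substitute (\ref{K3}) in (\ref{Koszul}), and subtract the rational function obtained by using the third case of (\ref{K3}) for all $i,j$. Since $\chi$ is symmetric, we get
\begin{equation}\label{sector}
Q_d(t)\equiv t^{4d-11}(1+t)\sum_{n\ge1}t^{2n}\sum_{1\le v\le\theta n}\chi(n-v,v)\big(\mu(n-v)+t\mu(v)\big),
\end{equation}
where $\theta=1/(1+\gamma)=(5-\sqrt5)/10$.

The polynomial $\chi(n-v,v)=2+2(n^2-5nv+5v^2)$ takes the value $2$ at $v=\theta n$, and its derivative in $v$ there is $-2\sqrt5\,n$. For a polynomial $p$, the Euler--Maclaurin formula reads
$$
\sum_{1\le v\le x}p(v)=\int_0^xp(v)\,dv+\sum_{a\ge1}\frac{(-1)^a}{a!}\Big(B_a(\{x\})\,p^{(a-1)}(x)-B_a(0)\,p^{(a-1)}(0)\Big),
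$$
where $B_a$ is the Bernoulli polynomial and $\{x\}$ the fractional part. Let $g(n,v)$ be a polynomial of degree at most $d-1$, and let $g_0$ be its homogeneous part of degree $d-1$. Applying the formula with $x=\theta n$ gives
$$
\sum_{1\le v\le\theta n}\chi(n-v,v)\,g(n,v)=(\text{a polynomial in }n)-\sqrt5\,g_0(1,\theta)\,n^dB_2(\{\theta n\})+O(n^{d-1}).
$$
So (\ref{sector}) becomes
$$
Q_d(t)\equiv-\sqrt5\,t^{4d-11}(1+t)\,w(t)\sum_{n\ge1}n^dB_2(\{\theta n\})\,t^{2n}+\sum_nO(n^{d-1})\,t^n,
$$
where $w(t)=1+t$ if $d=1$, and $w(t)=(1+t^{-9})(1-\theta+\theta t)$ if $d=2$.

Let $\zeta=\exp(-\pi\sqrt{-1}\,b\theta)$ for an integer $b\ne0$. As $\theta$ is irrational, these points are dense in the unit circle and none is a root of unity. As moreover $\theta\ne1/2$, we have $(1+\zeta)w(\zeta)\ne0$. By equidistribution, the Ces\`aro means of $B_2(\{\theta n\})\zeta^{2n}$ tend to the Fourier coefficient $1/(2\pi^2b^2)$ of $B_2$. By partial summation,
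$$
\lim_{z\to1^-}(1-z)^{d+1}\sum_{n\ge1}n^dB_2(\{\theta n\})\,\zeta^{2n}z^n=\frac{d!}{2\pi^2b^2}\ne0.
$$
The error series is $O((1-|t|)^{-d})$ as $|t|\to1$. Hence $Q_d$ is unbounded along the radius ending at $\zeta$, except possibly for the finitely many $\zeta$ that are poles of the omitted rational function. So $Q_d$ has no meromorphic continuation across any arc.
\end{proof}

\section{Stacks with a natural boundary}

\begin{blank}\label{base}
For $d=1$ let $C$ be the affine line over $k$ with the points $0$ and $1$ identified, and let $\Gamma=\bb Z_\ell$ be the $\ell$-adic completion of the group of its covering by an infinite chain of lines. For $d=2$ let $C$ be an elliptic curve and $\Gamma=T_\ell C$. In both cases put $B=C^4$ and $J=\Gamma\otimes\Lambda$, so that $\fk n=\Gamma^4\otimes\Lambda$.

The map $H^*(\Gamma^4,\Lambda)\to H^*(B)$ is an isomorphism, since it is so in degree $1$ and both sides are exterior algebras on their parts of degree $1$. By the five lemma, the same is true with coefficients in any unipotent representation $M$ of $\Gamma^4$. The cohomology of $\Gamma^4$ is computed by the Koszul complex of the operators $g-1$, for $g$ in a basis. These differ from the operators $\log g$ by commuting automorphisms. Hence
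\begin{equation}\label{unip}
H^*(B,M)\simeq H^*(\fk n,M).
\end{equation}
\end{blank}

\begin{blank}\label{group}
We define a smooth commutative group scheme $\pi:G\to B$.

For $d=1$, let $G$ be the torus with character lattice $\bigoplus\bb Zx_a\oplus\bigoplus\bb Zw_b$, on which the loop in the $c$-th factor of $B$ acts by
$$
x_a\longmapsto x_a+\sum_b\beta_{abc}w_b,\qquad w_b\longmapsto w_b.
$$
These four automorphisms commute, so $G$ exists by descent along the $\bb Z^4$-covering of $B$. The sheaf $R^1\pi_*\Lambda$ is the character sheaf tensored with $\Lambda$.

For $d=2$, identify $C^4$ with its dual abelian variety, and let $u_a:B\to C^4$ be the homomorphism $(z_c)_c\mapsto(\sum_c\beta_{abc}z_c)_b$. By the Barsotti--Weil formula, $u_1,\dots,u_4$ define an extension over $B$
$$
0\longrightarrow\bb G_m^4\times B\longrightarrow G\longrightarrow C^4\times B\longrightarrow0.
$$
The sheaf $R^1\pi_*\bb Z_\ell$ is the Tate module of the dual $1$-motive $[\bb Z^4\to C^4\times B]$ (\cite{Del}, 10.2). This is an extension of $\bigoplus\bb Z_\ell x_a$ by $T_\ell(C^4)$, in which the fiber over $x_a$ is the torsor of compatible $\ell$-power division points of $u_a$. The monodromy of this torsor is $T_\ell(u_a):\Gamma^4\to T_\ell(C^4)$.

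So in both cases $R^1\pi_*\Lambda$ is the unipotent representation of $\Gamma^4$ on $V$ whose logarithm is (\ref{action}).
\end{blank}

It remains to prove (\ref{T3}).

\begin{proof}
Let $p:\s X\to B$ be the classifying stack of $G$ over $B$. For $d=1$ its diagonal is affine. For $d=2$ it is smooth with separated diagonal.

We compute as in (\cite{Nat}, 5.1). Each fiber power of $G$ over $B$ is, \'etale locally on $B$, a torsor under a split torus over a constant abelian scheme. By the Gysin sequence, the higher direct images of $\Lambda$ from it to $B$ are lisse and commute with base change. By cohomological descent along $B\to\s X$, the same holds for the sheaves $R^np_*\Lambda$. The cohomology of a fiber of $G$ is the exterior algebra on its $H^1$. Borel's theorem (\cite{Beh}, 6.1.6), applied to the fibers, shows that transgression and cup product give
$$
R^{2m}p_*\Lambda\simeq\Sym^mR^1\pi_*\Lambda,\qquad R^{2m+1}p_*\Lambda=0.
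$$
Multiplication by $2$ on $G$ induces an endomorphism of $\s X$ over $B$ which acts on $R^{2m}p_*\Lambda$ by $2^m$. So the Leray spectral sequence of $p$ degenerates, and (\ref{unip}) gives
$$
H^n(\s X)\simeq\bigoplus_{r+2m=n}H^r(\fk n,\Sym^mV).
$$
Thus $P_{\s X}=Q_d$, and (\ref{boundary}) applies.
\end{proof}

\begin{remark}
We do not know whether a smooth stack with proper diagonal can have an irrational Poincar\'e series, nor whether the hypothesis on the diagonal in (\ref{T1}) is needed in positive characteristic.
\end{remark}

\section{About prestable curves}

Write $H_n(t)$ for the Hilbert series of $\CH^*(\fk M_{0,n})$, and let
$$
m_n(q)=\sum_C\frac1{\#\Aut(C)}\in(0,\infty],
$$
where $C$ runs over the isomorphism classes of $n$-pointed prestable curves of genus zero over $\bb F_q$. The stack $\fk M_{0,n}$ is smooth of dimension $n-3$, with affine stabilizers. The following lemma uses the Euler class argument of Atiyah and Bott \cite{AB}, which was applied to curves with few nodes in \cite{Ful}.

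\begin{lemma}\label{count}
The series $H_n$ has finite coefficients, is independent of $k$, and has a positive radius of convergence. For every prime power $q$,
$$
H_n(1/q)=q^{3-n}m_n(q).
$$
\end{lemma}

\begin{proof}
Call a component of a curve \textit{unstable} if it has at most two special points, and call a node \textit{essential} if it lies on an unstable component. The \textit{type} $\tau$ of the curve is its dual tree with the inessential edges contracted. Let $e(\tau)$ be the number of edges of $\tau$.

The automorphism group of the curve has dimension $\delta=\sum(3-\val v)$, summed over the unstable components. Smoothing inessential nodes does not change the type, while smoothing a set of nodes that includes an essential one lowers $\delta$. So in a versal deformation, the locus where $\delta$ is unchanged is defined by the vanishing of the parameters of the essential nodes. It follows that the curves of type $\tau$ form a smooth locally closed substack $\fk M_\tau$ of codimension $e(\tau)$. There are finitely many types with given $\delta$, or with given $e(\tau)$. If we list the types by increasing $\delta$, the union of each initial segment is open.

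Cutting the curves at their essential nodes, we see that $\fk M_\tau$ has an \'etale Galois covering, with group $\Aut(\tau)$, by
$$
\widetilde{\fk M}_\tau=\prod_{\val v\ge3}\overline M_{0,\val v}\times\prod_{\val v\le2}BG_v.
$$
Here $G_v$ is $PGL_2$, $\bb G_a\rtimes\bb G_m$ or $\bb G_m$, according as $\val v$ is $0$, $1$ or $2$. By Keel \cite{Kee}, the Chow ring of the first product is spanned by boundary strata, has a presentation independent of $k$, and gives the whole cohomology. Thus $\CH^*(\widetilde{\fk M}_\tau)$ is a polynomial ring over it, with one variable $x_v$ for each unstable vertex, of degree $1$ (or $2$ for $PGL_2$). The ring $\CH^*(\fk M_\tau)$ consists of the invariants of $\Aut(\tau)$. The same description holds for cohomology. In particular, over $\bb F_q$ the stack $\fk M_\tau$ has no odd cohomology, and Frobenius acts on $H^{2i}\simeq\CH^i\otimes\Lambda$ by $q^i$.

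On $\widetilde{\fk M}_\tau$ the normal bundle of $\fk M_\tau$ is a sum of line bundles, one for each edge, namely the tensor product of the tangent lines to the two branches. Each edge has an unstable end $v$, and the first Chern class of its line bundle is $\pm x_v$ plus a class not involving $x_v$. So the top Chern class of the normal bundle is not a zero divisor. By the self-intersection formula the Gysin maps in the excision sequences are injective, and
\begin{equation}\label{sum}
H_n(t)=\sum_\tau t^{e(\tau)}\sum_i\dim\CH^i(\fk M_\tau)\,t^i.
\end{equation}
The coefficient of $t^d$ is therefore at most the number of trees with $n$ legs and at most $d$ edges, whose vertices carry non-negative integers of sum at most $d$. This number grows at most exponentially in $d$.

The trace formula (\cite{Beh}; \cite{Sun1}, 1.1) says that the number of $\bb F_q$-points of a stack of finite type, weighted by $1/\#\Aut$, is the alternating sum of the traces of Frobenius on its compactly supported cohomology. By Poincar\'e duality it gives
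$$
\#\fk M_\tau(\bb F_q)=q^{n-3-e(\tau)}\sum_i\dim\CH^i(\fk M_\tau)\,q^{-i}.
$$
Summing over $\tau$ and comparing with (\ref{sum}) finishes the proof.
\end{proof}

Let $M_d(x)=\frac1d\sum_{e|d}\mu(e)x^{d/e}$, where $\mu$ is now the M\"obius function. For a stable tree $\Gamma$ with $n$ legs and $e(\Gamma)$ edges, let $N_\Gamma(q)$ be the number of stable curves over $\bb F_q$ with dual tree $\Gamma$. It is a polynomial in $q$, equal to $1$ if $\Gamma$ is trivalent.

\begin{proposition}\label{formulas}
Put $r=t^2H_1$ and $u=1-t(1-t)H_1$. Then
\begin{align}
(1-t)H_1&=\prod_{d\ge1}\big(1+r(t^d)\big)^{M_d(1/t)},\label{F1}\\
H_2&=H_1/u,\label{F2}\\
H_n&=t^{n-3}(1+r)\sum_\Gamma N_\Gamma(1/t)\,\frac{\big((1-t)H_1\big)^{e(\Gamma)+1}}{u^{\,n+e(\Gamma)}}\qquad(n\ge3),\label{Fn}\\
H_0&=\frac{1-u^2}{2t(1-t^2)}+\frac t2H_1(t^2).\label{F0}
\end{align}
\end{proposition}

\begin{proof}
Both sides of each identity are meromorphic near $0$; in (\ref{F1}) the logarithm of the $d$-th factor is $O(|t|^d)$. So it suffices to check them at $t=1/q$ for large prime powers $q$. By (\ref{count}) we then have $r=m_1(q)$ and $u=1-(q-1)r$.

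In a one-pointed curve, the component containing the marking is isomorphic to $(\bb P^1,\infty)$, which has $q(q-1)$ automorphisms. The curve is obtained from it by attaching, at finitely many closed points $x$ of $\bb A^1$, a one-pointed curve over the residue field of $x$. Hence
$$
q(q-1)r=\Phi,\qquad\text{where }\Phi=\prod_{x\in|\bb A^1|}\big(1+m_1(q^{\deg x})\big).
$$
This is (\ref{F1}), and $\Phi=(1-t)H_1$.

In a two-pointed curve, the component containing the first marking has a second distinguished rational point. It is either the second marking, or the node at which a two-pointed curve containing that marking is attached. So
$$
m_2=\frac1{q-1}\cdot\frac\Phi{1+r}\cdot(1+m_2).
$$
This gives $m_2=qr/u$, which is (\ref{F2}), and $1+m_2=(1+r)/u$.

For $n\ge3$ we group curves according to their stabilization. A stable curve of genus zero has no automorphisms, and all its components and nodes are rational. To recover a prestable curve, one inserts nothing or a two-pointed curve at each marking and each node, and attaches one-pointed curves at finitely many other closed points. So
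$$
m_n=\sum_\Gamma N_\Gamma(q)\,(1+m_2)^{n+e(\Gamma)}\prod_{v\in\Gamma}\Big(\Phi\,(1+r)^{1-\val v}\Big).
$$
As $\Gamma$ has $e(\Gamma)+1$ vertices and $\sum_v\val v=n+2e(\Gamma)$, this is (\ref{Fn}).

For $n=0$ we follow Otter \cite{Ott}. The Lefschetz number of Frobenius on the dual tree of a curve is $1$. That is, the number of components defined over $\bb F_q$, minus the number of split rational nodes, plus the number of non-split rational nodes, equals $1$. Summing over all curves with their weights,
$$
m_0=\frac{\Phi\,(1+r)}{q^3-q}-\frac{r^2}2+\frac{m_1(q^2)}2=\frac{1-u^2}{2(q^2-1)}+\frac{m_1(q^2)}2,
$$
which is (\ref{F0}).
\end{proof}

These identities determine the series recursively. They give $H_1=1+2t+5t^2+12t^3+\cdots$ and $H_0=1+t+3t^2+5t^3+\cdots$. The latter agrees to this order with the series for curves with at most three nodes listed in the introduction of \cite{BS2}.

Finally we prove (\ref{T4}).

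\begin{proof}
(i) Each $\CH^d(U)$ is a quotient of $\CH^d(\fk M_{0,n})$, so it is finite-dimensional by (\ref{count}). By (\ref{T2}ii) the ring is generated in bounded degree.

(ii) We first locate a branch point of $r$, by the method of P\'olya and Otter for counting trees. Let $\rho$ be the radius of convergence of $r$. The coefficients of $r$ are non-negative integers, and infinitely many are non-zero by (\ref{sum}), so $0<\rho\le1$. For $0<t<\rho$, the identity (\ref{F1}) reads $\Psi(t,r(t))=G(t)$, where
$$
\Psi(t,z)=\log z-\frac{\log(1+z)}t,\qquad G(t)=\log\frac{t^2}{1-t}+\sum_{d\ge2}M_d(1/t)\log\big(1+r(t^d)\big).
$$
We have $M_d(x)\ge0$ for $x\ge1$, as one sees by expanding in powers of $\log x$. Since $\Psi<0$ for $0<t<1$ and $z>0$, we get $t^2<1-t$ on $(0,\rho)$. So $\rho<1$, and $G$ is holomorphic near $\rho$.

As $z\to\infty$, $\Psi(t,z)$ tends to $-\infty$ uniformly for real $t$ near $\rho$. So the increasing function $r$ has a finite limit $z_0$ at $\rho$. We have
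$$
\frac{\partial\Psi}{\partial z}=\frac{u(t,z)}{z(1+z)},\qquad\text{where }u(t,z)=1-\frac z{c(t)}\text{ and }c(t)=\frac t{1-t},
$$
and the series $u$ of (\ref{formulas}) is $u(t,r(t))$. By Pringsheim's theorem, $r$ does not extend holomorphically to $\rho$. The implicit function theorem then forces $z_0=c(\rho)$. At this point $\partial^2\Psi/\partial z^2\ne0$. By Weierstrass preparation, the equation $\Psi=G$ is equivalent near $(\rho,z_0)$ to
$$
(z-a(t))^2=b(t),
$$
with $a$ and $b$ real analytic. Since $r$ is singular at $\rho$, the function $b$ vanishes there to odd order. So continuation once around $\rho$ carries $r$ to the other root $r^*=2a-r$. For $t$ slightly less than $\rho$, the numbers $r$ and $r^*$ are real and distinct, and $\Psi(t,r)=\Psi(t,r^*)$. By Rolle's theorem $c(t)$ lies strictly between them. Thus $u=u(t,r)$ and $u^*=u(t,r^*)$ have opposite signs, and both tend to $0$ as $t\to\rho$.

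By (\ref{formulas}) we have $H_n(t)=f_n(t,r(t))$ for explicit functions $f_n(t,z)$ that are meromorphic near $(\rho,z_0)$. For $n=0$ this uses $\rho^2<\rho$. If $H_n$ were rational, we would have
$$
f_n(t,r)=f_n(t,r^*).
$$
For $n=1$ this is false, as $r\ne r^*$. For $n\ge2$, the function $u(t,z)^{2n-3}f_n(t,z)$ is holomorphic and positive at $(\rho,z_0)$; in (\ref{Fn}) only the trivalent trees contribute to its value there. So the two sides have opposite signs. For $n=0$ the equality would give $u^*=-u$, so that $r$ and $r^*$ would be $c(t)\pm\epsilon$, with $\epsilon\ne0$ tending to $0$ as $t\to\rho$. But
$$
\Psi(t,c+\epsilon)-\Psi(t,c-\epsilon)=\frac{2(1-t^2)}{3c^3}\,\epsilon^3+O(\epsilon^5)
$$
is non-zero for small $\epsilon\ne0$. So no $H_n$ is rational.
\end{proof}

\begin{thebibliography}{FGGL}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \textit{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).

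\bibitem[BS1]{BS1} Y. Bae and J. Schmitt, \textit{Chow rings of stacks of prestable curves I}, arXiv:2012.09887.

\bibitem[BS2]{BS2} Y. Bae and J. Schmitt, \textit{Chow rings of stacks of prestable curves II}, arXiv:2107.09192.

\bibitem[Beh]{Beh} K. Behrend, \textit{Derived $\ell$-adic categories for algebraic stacks}, Mem. Amer. Math. Soc. 163 (2003).

\bibitem[Cay]{Cay} A. Cayley, \textit{A memoir on quartic surfaces}, Proc. London Math. Soc. 3 (1869--71).

\bibitem[CS]{CS} S. D. Cutkosky and V. Srinivas, \textit{On a problem of Zariski on dimensions of linear systems}, Ann. of Math. 137 (1993).

\bibitem[Del]{Del} P. Deligne, \textit{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[FGGL]{FGGL} D. Festi, A. Garbagnati, B. van Geemen and R. van Luijk, \textit{The Cayley--Oguiso automorphism of positive entropy on a K3 surface}, J. Mod. Dyn. 7 (2013).

\bibitem[Ful]{Ful} D. Fulghesu, \textit{The Chow ring of the stack of rational curves with at most 3 nodes}, Comm. Algebra 38 (2010).

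\bibitem[HL]{HL} D. Halpern-Leistner, \textit{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[Hec]{Hec} E. Hecke, \textit{\"Uber analytische Funktionen und die Verteilung von Zahlen mod.\ eins}, Abh. Math. Sem. Univ. Hamburg 1 (1922).

\bibitem[IZ]{IZ} L. Illusie and W. Zheng, \textit{Quotient stacks and equivariant \'etale cohomology algebras: Quillen's theory revisited}, J. Algebraic Geom. 25 (2016).

\bibitem[Kee]{Kee} S. Keel, \textit{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).

\bibitem[Kre1]{Kre1} A. Kresch, \textit{Cycle groups for Artin stacks}, Invent. Math. 138 (1999).

\bibitem[Kre2]{Kre2} A. Kresch, \textit{Flattening stratification and the stack of partial stabilizations of prestable curves}, Bull. London Math. Soc. 45 (2013).

\bibitem[LO]{LO} Y. Laszlo and M. Olsson, \textit{The six operations for sheaves on Artin stacks II: adic coefficients}, Publ. Math. IH\'ES 107 (2008).

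\bibitem[LMB]{LMB} G. Laumon and L. Moret-Bailly, \textit{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Nat]{Nat} A. Nath, \textit{Finite generation in cohomology of Artin stacks}, arXiv:2612.48770.

\bibitem[Oes]{Oes} J. Oesinghaus, \textit{Quasisymmetric functions and the Chow ring of the stack of expanded pairs}, Res. Math. Sci. 6 (2019).

\bibitem[Ols]{Ols} M. Olsson, \textit{Deformation theory of representable morphisms of algebraic stacks}, Math. Z. 253 (2006).

\bibitem[Ott]{Ott} R. Otter, \textit{The number of trees}, Ann. of Math. 49 (1948).

\bibitem[Qui]{Qui} D. Quillen, \textit{The spectrum of an equivariant cohomology ring I}, Ann. of Math. 94 (1971).

\bibitem[Sun1]{Sun1} S. Sun, \textit{$L$-series of Artin stacks over finite fields}, Algebra Number Theory 6 (2012).

\bibitem[Sun2]{Sun2} S. Sun, \textit{Decomposition theorem for perverse sheaves on Artin stacks over finite fields}, Duke Math. J. 161 (2012).

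\bibitem[Tem]{Tem} M. Temkin, \textit{Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case}, Duke Math. J. 161 (2012).

\bibitem[Tho]{Tho} R. W. Thomason, \textit{Comparison of equivariant algebraic and topological $K$-theory}, Duke Math. J. 53 (1986).

\end{thebibliography}

\end{document}
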